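\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Non-decay of energy for the magnetohydrodynamic equations with almost periodic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mean energy of a spatially homogeneous solution to the unforced three-dimensional magnetohydrodynamic equations, with equal and positive viscosity and resistivity, need not tend to zero. A single Fourier mode, perturbed by an almost periodic field of the order of the viscosity, can keep all but an arbitrarily small fraction of its energy forever. The solution is smooth, bounded, non-helical and of mean zero.
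\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the incompressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{eq:MHD}
\begin{aligned}
\partial_t u+u\cdot\nabla u-b\cdot\nabla b+\nabla p&=\nu\Delta u\;,\\
\partial_t b+u\cdot\nabla b-b\cdot\nabla u&=\nu\Delta b\;,\qquad \nabla\cdot u=\nabla\cdot b=0\;,
\end{aligned}
\end{equation}
on $(0,\infty)\times\R^3$. Here $u$ is the velocity, $b$ the magnetic field, $p$ the total pressure, and $\nu>0$ the common value of the viscosity and the resistivity. We are interested in solutions that fill all of space, as in the theory of homogeneous turbulence. We write $\mean f$ for the spatial mean of an almost periodic function $f$.

\begin{definition}
A smooth solution of \eqref{eq:MHD} is \emph{admissible} if $u$, $b$, $\nabla p$ and all their derivatives are bounded on $[0,T]\times\R^3$ for every $T$, and if at each time $u$, $b$, $\nabla p$ are almost periodic with mean zero.
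\end{definition}

An admissible solution is determined by its initial data, by the usual energy estimate. Translating it by a Haar distributed element of its hull gives a centred, ergodic, homogeneous statistical solution. Its mean energy obeys
\begin{equation}\label{eq:energy}
\frac{d}{dt}\mean{|u|^2+|b|^2}=-2\nu\mean{|\nabla u|^2+|\nabla b|^2}\;.
\end{equation}
The first question in the theory of decaying turbulence is whether this energy must tend to zero. Identity \eqref{eq:energy} does not decide it, because the non-linearity might move energy to long waves faster than it can be dissipated. Our main result shows that this can go on forever.

\begin{theorem}\label{thm:main}
Let $\varepsilon\in(0,1)$. There exist $\mu\in[1-\varepsilon,1]$ and a smooth divergence-free field $W$ on $\R^3$, bounded together with all its derivatives, with the following property. For all $\nu>0$ and $\alpha,\beta\in\R$, the initial data
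\begin{equation}\label{eq:data}
u_0=\alpha\cos(x_1)\,e_3+\nu W\;,\qquad b_0=\beta\cos(x_1)\,e_3+\nu W
\end{equation}
give rise to an admissible solution of \eqref{eq:MHD} which is bounded on $[0,\infty)\times\R^3$ and satisfies
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\mean{|u(t)|^2}=\lim_{t\to\infty}\mean{|b(t)|^2}=\frac{\mu}{8}(\alpha-\beta)^2\;.
\end{equation}
Moreover, $|u(t)+b(t)|_\infty=O(t^{-\gamma})$ as $t\to\infty$ for every $\gamma<\frac12$.
\end{theorem}

Three choices of the amplitudes are worth recording; we describe them for small $\nu$ and $\varepsilon$. If $\beta=-\alpha$, almost all of the initial energy survives. If $\alpha=0$, the initial energy is essentially magnetic and about half of it survives. If $\beta=0$, a magnetic seed of order $\nu$ acquires about a quarter of the energy of a shear flow and never loses it.

\begin{remark}\label{rem:stronger}
The proof also shows where the energy goes. Along a sequence $t_n\to\infty$, all but a fraction $\varepsilon$ of the energy of $u-b$ sits in one pair of Fourier modes, of wavenumber $t_n^{-1/2+o(1)}$. Furthermore, every Fourier coefficient of $u$ and $b$ is a complex multiple of a real vector, so the kinetic and magnetic helicity spectra vanish at all times.
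\end{remark}

The equations are invariant under $(u,b)\mapsto\lambda(u,b)(\lambda^2t,\lambda x)$. Taking $\lambda$ small shows that, at fixed $\nu$, no smallness condition in $C^r$ ensures decay. The exponent $\gamma=\frac12$ is critical for this scaling, and the range of $\gamma$ in Theorem~\ref{thm:main} is optimal.

\begin{proposition}\label{prop:sharp}
If an admissible solution of \eqref{eq:MHD} satisfies $|u(t)+b(t)|_\infty=O(t^{-1/2})$ as $t\to\infty$, then its mean energy tends to zero.
\end{proposition}

The short proof is given in Appendix~\ref{app:sharp}.

\begin{remark}
Our argument needs the viscosity and resistivity to be equal. It does not cover other magnetic Prandtl numbers, nor the three-dimensional Navier--Stokes equations ($b=0$). The field $W$ is carefully designed, and we make no claim about typical initial data.
\end{remark}

\subsection{Method of proof}

The proof consists of a reduction and a construction.

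In the reduction (Section~\ref{sec:reduction}), we recall a class of exact solutions of \eqref{eq:MHD} in which $u-b$ is a passive scalar, carried by a planar field $v$ that solves the heat equation. It then suffices to find such a $v$ which turns a plane wave into a much longer plane wave, infinitely many times, with summable losses.

The construction of $v$ (Section~\ref{sec:construction}) is the main part of the paper. A sawtooth shear along the $x$-axis turns $e^{i(y+\xi x)}$ into $e^{i\xi x}$, where $\xi\ll1$. To lose little, it must do so in a time $T\ll1$. The difficulty is that the shear cannot then be switched off. It decays no faster than the scalar diffuses, and if left alone it would undo its work.

We therefore let the shear run and close the channels through which it transports the scalar. The stream function contains tall, widely spaced ridges, which we call \emph{walls}, each pierced by narrow \emph{gates}. At first the streamlines pass through the gates. The heat flow fills the gates at time $T$, and it does so abruptly because the filling is done by the Gaussian tail of a very large function. From then on the scalar is trapped between consecutive walls, whose distance is much smaller than $1/\xi$, and the shear is harmless.

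A second difficulty is that the shear needed for the next step is present from the start, and is fast enough to spoil the current step. We store its stream function in a sparse \emph{comb} of thin strips, out of which it spreads only after the gates have closed.

All errors are measured in a mean $L^1$ norm. The approximate solutions are built from functions of the stream function, so the large transport terms cancel exactly and only Gaussian bounds are needed.

\subsection{Related works and motivations}

\textbf{Decaying MHD turbulence.}
The decay of a tangled magnetic field is a long-standing problem, with applications to primordial fields and to the solar wind; see the review \cite{Sch22}. Magnetic helicity has long been known to drive energy to large scales \cite{FPLM75}. Inverse transfer without helicity was established numerically in \cite{Zra14,BKT15}, and \cite{HS21} proposes a theory of it together with power laws for the decay of energy. The tendency of decaying flows towards states with $u=\pm b$ was predicted in \cite{DMV80}. An exact state of this kind solves the heat equation and so loses all its energy. Theorem~\ref{thm:main} shows that a solution can approach such states and still not decay. In particular, no decay law follows from the equations together with homogeneity, ergodicity, zero mean and zero helicity.

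\medskip\noindent
\textbf{Rigorous results on decay.}
For solutions of finite total energy on $\R^3$, the energy tends to zero \cite{AS07}. For periodic solutions of mean zero this follows from the Poincar\'e inequality. The theory of homogeneous solutions, developed for the Navier--Stokes equations by Vishik and Fursikov \cite{VF88}, provides an energy inequality but no decay. Small almost periodic Navier--Stokes flows decay if their frequencies lie in an additively closed set bounded away from the origin \cite{GIMS08}. To our knowledge, the question was previously undecided for general homogeneous or almost periodic solutions of \eqref{eq:MHD}.

\medskip\noindent
\textbf{Constructed cascades.}
Unforced Navier--Stokes solutions with an iterated inverse cascade were built by Coiculescu and Palasek \cite{CP25} and by Palasek \cite{Pal25}. There each scale feeds the next while it is being dissipated, so most of the energy is lost at every step. Inverse transfer over a finite time near a vortex collapse is proved in \cite{Ngu26}. In Theorem~\ref{thm:main} there are infinitely many steps and the total loss is small.

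Several of our ingredients are classical. The variables $u\pm b$ are due to Els\"asser \cite{Els50}. Passive scalars were embedded into three-dimensional flows in, for instance, \cite{DM87,BDL23}. Unmixing one scale at a time goes back to \cite{Aiz78,Dep03}, and piecewise linear shears are used to move Fourier mass in \cite{DEIJ22}. In \cite{Aiz78,Dep03,DEIJ22,BDL23} the velocity is prescribed or forced, so it can be switched off at will. That a fast planar flow traps a scalar on closed streamlines is also well known \cite{RY83}.

\subsection{Notations and preliminaries}

\textbf{Means.}
We write $|f|_\infty$ for the supremum norm. For a bounded measurable $f$ on $\R^2$, define the seminorm
\[
\|f\|=\limsup_{\ell\to\infty}\frac1{4\ell^2}\int_{[-\ell,\ell]^2}|f|\;.
\]
The \emph{density} of a set $E$ is $\|\mathbf 1_E\|$. A function is almost periodic if it is a uniform limit of trigonometric polynomials. Its \emph{frequencies} are those $k$ for which $\hat f(k)=\mean{fe^{-ik\cdot x}}\neq0$, and $\mean{|f|^2}=\sum_k|\hat f(k)|^2$. We let $\Gamma\subset\R^2$ be the group of vectors with dyadic rational coordinates.

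\medskip\noindent
\textbf{Heat flow.}
For a function $f$ on $\R$ or $\R^2$, we write $f(t,\cdot)=e^{t\Delta}f$. We use three elementary bounds. If $f\colon\R\to\R$ vanishes within distance $d$ of $y$, then
\begin{equation}\label{eq:tail}
|f(t,y)|\le|f|_\infty\,e^{-d^2/4t}\;.
\end{equation}
If $f$ is $2\pi\ell$-periodic in each variable and has mean zero, then
\begin{equation}\label{eq:gap}
|f(t)|_\infty\le C|f|_\infty\,e^{-t/\ell^2}\;.
\end{equation}
If $f\ge0$ and $K\ge1$, then
\begin{equation}\label{eq:grad}
\sqrt t\,|\nabla f(t,z)|\le Kf(t,z)+C|f|_\infty\,e^{-K^2/4}\;.
\end{equation}
The last bound is a crude form of Hamilton's gradient estimate \cite{Ham93}. To prove it, write $\sqrt{2t}\,\nabla f(t,z)=\mathbb E[\mathcal N f(z+\sqrt{2t}\mathcal N)]$ with $\mathcal N$ a standard Gaussian vector, and split the expectation at $|\mathcal N|=K$.

Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line, and $C_j$ may also depend on $j$.

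\section{Reduction to a passive scalar}\label{sec:reduction}

In this section we reduce Theorem~\ref{thm:main} to a linear problem in the plane and prove the stability estimate that we use for it.

\begin{definition}
A \emph{drift} is a smooth divergence-free field $v\colon[0,\infty)\times\R^2\to\R^2$ which is bounded together with all its derivatives. It is \emph{caloric} if $\partial_tv=\Delta v$. Given a drift, we write
\[
\CL=\partial_t+v\cdot\nabla-\Delta\;.
\]
\end{definition}

For every $k\in\R^2$, the equation $\CL\theta=0$ with $\theta(0,z)=e^{ik\cdot z}$ has a unique bounded solution. It satisfies $|\theta|\le1$, and its derivatives are bounded on bounded time intervals.

\begin{proposition}\label{prop:reduction}
Let $v$ be a caloric drift and let $\CL\theta=0$ with $\theta(0,z)=e^{iz_1}$. For $\nu>0$ and $\alpha,\beta\in\R$, write $z=(x_1,x_2)$ and set
\begin{equation}\label{eq:Z}
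Z^+=\big(\nu v(\nu t,z),\,(\alpha+\beta)e^{-\nu t}\cos x_1\big)\;,\qquad
Z^-=\big(0,0,(\alpha-\beta)\operatorname{Re}\theta(\nu t,z)\big)\;.
\end{equation}
Then $u=\frac12(Z^++Z^-)$, $b=\frac12(Z^+-Z^-)$ and $p=0$ solve \eqref{eq:MHD}. The initial data are \eqref{eq:data} with $W=\frac12(v(0),0)$.
\end{proposition}

\begin{proof}
In the variables $Z^\pm=u\pm b$, the system reads
\begin{equation}\label{eq:Elsasser}
\partial_tZ^\pm+Z^\mp\cdot\nabla Z^\pm+\nabla p=\nu\Delta Z^\pm\;,\qquad\nabla\cdot Z^\pm=0\;.
\end{equation}
Nothing in \eqref{eq:Z} depends on $x_3$. Hence both fields are divergence-free and $Z^-\cdot\nabla Z^+=0$. The equation for $Z^+$ is then the heat equation, and the equation for $Z^-$ follows from $\CL\theta=0$.
\end{proof}

\begin{lemma}\label{lem:stability}
Let $v$ be a drift. Let $f$ be a smooth complex function on $[t_0,t_1]\times\R^2$ which is bounded together with its derivatives. Then
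\[
\|f(t_1)\|\le\|f(t_0)\|+\int_{t_0}^{t_1}\|\CL f(t)\|\,dt\;.
\]
\end{lemma}

\begin{proof}
For $\kappa>0$, the function $f_\kappa=(|f|^2+\kappa^2)^{1/2}$ satisfies $\CL f_\kappa\le|\CL f|$ by convexity. Average this inequality over $[-\ell,\ell]^2$ and integrate in time. The term $v\cdot\nabla f_\kappa-\Delta f_\kappa$ is the divergence of a bounded field, so its average is $O(1/\ell)$. Let $\ell\to\infty$, using the reverse Fatou lemma, and then $\kappa\to0$.
\end{proof}

\section{Construction of the drift}\label{sec:construction}

The main result of this section is the following.

\begin{theorem}\label{thm:scalar}
For every sufficiently large integer $N$, there exist a caloric drift $v$, times $0=\tau_N<\tau_{N+1}<\cdots$ tending to infinity, and vectors $(k_n)_{n\ge N}$ in $\R^2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The drift is a uniform limit of periodic drifts with frequencies in $\Gamma\setminus\{0\}$, and $|v(t)|_\infty=O(t^{-\gamma})$ for every $\gamma<\frac12$.
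\item\label{b} We have $2k_N\notin\Gamma$ and $|k_n|=\tau_n^{-1/2+o(1)}$ as $n\to\infty$.
\item\label{c} The solution of $\CL\theta=0$ with $\theta(0,z)=e^{ik_N\cdot z}$ satisfies
\[
\sup_{n\ge N}\|\theta(\tau_n)-e^{ik_n\cdot z}\|\le C/N\;.
\]
\end{enumerate}
\end{theorem}

We first define $v$, then describe it at one scale, and then follow the scalar through one step. The proof of Theorem~\ref{thm:scalar} closes the section. We take $N$ so large that each of the finitely many inequalities below which hold for large $n$ holds for all $n\ge N$.

\subsection{Definition of the drift}

We use the parameters
\begin{gather*}
\lambda_n=4^{n^6}\;,\qquad\Lambda_n=\lambda_n^{1/2}\;,\qquad M_n=\exp(n^{11/2})\;,\qquad P_n=2^n\;,\\
\delta_n=n^{-2}\;,\qquad T_n=n^{-12}\;,\qquad h_n=2(T_n\log M_n)^{1/2}\;.
\end{gather*}
Step $n$ lengthens the wave by the factor $\lambda_n$. Its walls have height $M_n$ and spacing $2\pi\Lambda_n$, its gates have half-width about $h_n$ and close at time $T_n$, and its comb has spacing $2\pi P_n$. We often use that, for any fixed $C$ and large $n$,
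\begin{equation}\label{eq:sizes}
\lambda_{n+2}/\lambda_n\le e^{20n^5}\;,\qquad e^{Cn^5}\le M_n^{1/4}\;,\qquad M_{n+3}\le M_n^2\;,\qquad M_n^C\le\lambda_n^{1/8}\;.
\end{equation}

For each $n\ge N$, choose smooth functions $q_n,c_n,a_n,g_n$ on $\R$ as follows. We omit the index $n$.
\begin{itemize}
\item The \emph{shear} $q$ is $2\pi$-periodic with $0\le q\le5$. It equals $y^2/2$ for $|y|\le\pi-\delta$, and $q\ge(\pi-\delta)^2/2$ for $\pi-\delta\le|y|\le\pi$. Moreover $|q^{(j)}|\le C_j\delta^{1-j}$ for $j\ge1$.
\item The \emph{comb} $c$ is $2\pi P$-periodic and non-negative, with mean $1$. It is supported within distance $\delta$ of $\pi+2\pi P\Z$, and $|c^{(j)}|\le C_jP\delta^{-1-j}$.
\item The \emph{wall} $a$ is $2\pi\Lambda$-periodic. On $[-\pi\Lambda,\pi\Lambda]$ it satisfies $\mathbf 1_{|x|\le1}\le a\le\mathbf 1_{|x|\le2}$, and $|a^{(j)}|\le C_j$.
\item The \emph{gate} $g$ is $2\pi$-periodic. On $[-\pi,\pi]$ it satisfies $\mathbf 1_{|y|\ge(1+\delta)h}\le g\le\mathbf 1_{|y|\ge h}$, and $|g^{(j)}|\le C_j(\delta h)^{-j}$.
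\end{itemize}
Set also $c_{N-1}\equiv1$. The stream function of step $n$ is
\begin{equation}\label{eq:psi}
\psi_n(t,x,y)=\big(q_n(t,y)-5\big)\,c_{n-1}(\lambda_{n-1}^2t,\lambda_{n-1}x)+M_n\,a_n(t,x)\,g_n(t,y)\;.
\end{equation}
It solves the heat equation on $\R^2$.

Next we place these functions in the plane, exchanging the two axes at every step. Let $L_N=1$ and $L_{n+1}=\lambda_nL_n$. Let $\be_n=(1,0)$ for odd $n$ and $\be_n=(0,1)$ for even $n$. Define
\[
k_n=\sum_{m\ge n}\frac{\be_m}{L_m}\;,\qquad\tau_N=0\;,\qquad\tau_{n+1}=\lambda_n^{5/4}L_n^2\;.
\]
The \emph{coordinates of step $n$} are
\begin{equation}\label{eq:coords}
x=z\cdot\be_{n+1}/L_n\;,\qquad y=z\cdot\be_n/L_n\;.
\end{equation}
In these coordinates,
\begin{equation}\label{eq:k}
k_{n+1}\cdot z=\xi_nx+\zeta_ny\;,\qquad k_n\cdot z=y+\xi_nx+\zeta_ny\;,
\end{equation}
where $\lambda_n^{-1}\le\xi_n\le2\lambda_n^{-1}$ and $0\le\zeta_n\le2\lambda_n^{-2}$. Put $R_n=1/(\xi_nT_n)$ and
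\[
v=\sum_{n\ge N}v_n\;,\qquad
v_n(t,z)=\frac{R_n}{L_n}\big(\partial_y\psi_n\,\be_{n+1}-\partial_x\psi_n\,\be_n\big)(t/L_n^2,x,y)\;.
\]
Each $v_n$ is a caloric drift of mean zero which is $2\pi\Lambda_nL_n$-periodic in both variables. It satisfies
\begin{equation}\label{eq:vn}
|\nabla^jv_n|_\infty\le C_jR_n\big(\lambda_{n-1}M_n^2/L_n\big)^{j+1}\;,\qquad j\ge0\;.
\end{equation}
Since $R_n\lambda_{n-1}M_n^2\le e^{Cn^6}$, while $L_n\ge e^{cn^7}$ for $n\ge2N$, the series converges with all its derivatives. Thus $v$ is a caloric drift.

\subsection{The drift at one scale}

In this subsection and the next we fix $n\ge N$ and omit it from the notation. We use the coordinates \eqref{eq:coords}, measure time in units of $L_n^2$, and measure velocity in units of $1/L_n$. This preserves the form of $\CL$ and the seminorm $\|\cdot\|$. The interval $[\tau_n,\tau_{n+1}]$ becomes $[s,\lambda^{5/4}]$, where $0\le s\le\lambda_{n-1}^{-3/4}$. We write $\nabla^\perp=(\partial_y,-\partial_x)$ and let $\bar y\in(-\pi,\pi]$ be the representative of $y$ modulo $2\pi$.

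The main part of the drift will be $R\nabla^\perp\varphi$, where
\begin{gather*}
\varphi=q(t,y)+\rho+w\;,\\
\rho=\frac{R_{n+1}}{R}\big(5-q_{n+1}(t/\lambda^2,x/\lambda)\big)\,c(t,y)\;,\qquad w=Ma(t,x)g(t,y)\;.
\end{gather*}
The three summands are non-negative, periodic solutions of the heat equation. The term $\rho$ is the shear of step $n+1$, stored in its comb. Define the times
\[
T_-=(1-\delta)T\;,\qquad T_+=(1+6\delta)T\;,\qquad S=8^n\;.
\]

\begin{lemma}\label{lem:phi}
The function $\varphi$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{size} At all times, $q+\rho\le M^{1/4}$, $w\le M$, $|\nabla\varphi|+|\nabla w|\le M^2$, $|\partial_x\rho|\le M/\lambda$, and
$\|w\|+\|\nabla w\|\le M^2/\Lambda$.
\item\label{bulk} Let $t\le4T$. If $|\bar y|\le\pi-2\delta$, then
\[
|q(t,y)-\bar y^2/2-t|+|\partial_yq(t,y)-\bar y|+\rho+|\nabla\rho|\le1/\lambda\;.
\]
If $|\bar y|\ge\pi-2\delta$, then $\sqrt{2\varphi}>\pi-3\delta$.
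\item\label{open} (The gates are open.) If $t\le T_-$ and $\bar y=0$, then $\sqrt{2\varphi}<\delta$.
\item\label{closed} (The gates are closed.) On the lines $x\in2\pi\Lambda\Z$, we have $\varphi>20$ for $t\in[T_+,4T]$, and $\varphi>2M^{1/3}$ for $t\in[4T,S]$.
\item\label{except} For each $t\in[T_-,4T]$, we have $\varphi\le6$ and $|\nabla\varphi|\le C$ outside a set of density at most $C/P$. Moreover $|\nabla\varphi|\le Cn^9$ wherever $\varphi\le20$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{size} We have $R_{n+1}/R\le e^{Cn^5}$ and $\|a\|+\|a'\|\le C/\Lambda$. The heat flow increases neither the supremum nor the mean of the modulus. The bounds now follow from \eqref{eq:sizes}.

\ref{bulk} Note that $\delta^2/T=n^8$. The function $q(y)-y^2/2$ vanishes on $[-\pi+\delta,\pi-\delta]$ and grows quadratically. By the Cauchy--Schwarz inequality and the Gaussian tail bound, its heat flow and that of its derivative are at most $Ce^{-n^8/32}$ for $|y|\le\pi-2\delta$. The heat flow of $y^2/2$ is $y^2/2+t$. At the same points, \eqref{eq:tail} gives $\rho+|\nabla\rho|\le Me^{-n^8/16}$. This proves the first claim. If $|\bar y|\ge\pi-2\delta$, then $q\ge\frac12(\pi-\frac52\delta)^2$ within distance $\delta/2$ of $y$. Hence
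\[
\varphi\ge q(t,y)\ge\tfrac12\big(\pi-\tfrac52\delta\big)^2\big(1-e^{-n^8/64}\big)>\tfrac12(\pi-3\delta)^2\;.
\]

\ref{open} The choice of $h$ means that $e^{-h^2/4t}=M^{-T/t}$. By \eqref{eq:tail}, at $\bar y=0$ we have $w\le M^{1-T/t}\le M^{-\delta}=\exp(-n^{7/2})$. Together with \ref{bulk}, this gives $\varphi\le2T<\delta^2/2$.

\ref{closed} For every $y$, there is an interval of length $\delta h$ on which $g=1$ and all of whose points lie within $(1+2\delta)h$ of $y$. For $t\le4T$, therefore,
\[
Mg(t,y)\ge\frac{M\delta h}{\sqrt{4\pi t}}\,e^{-(1+2\delta)^2h^2/4t}\ge\delta M^{1-(1+2\delta)^2T/t}\;.
\]
Since $(1+2\delta)^2\le(1-\delta)(1+6\delta)$, the right-hand side is at least $\delta M^\delta$ for $t\in[T_+,4T]$. At $t=4T$ it is at least $\delta M^{1/2}$, and this bound persists for later times by the maximum principle. It remains to use $a(t,0)\ge c(1+t)^{-1/2}$.

\ref{except} By \eqref{eq:tail}, $\rho+|\nabla\rho|\le\frac12$ unless $y$ is within distance $1$ of $\pi+2\pi P\Z$. By \ref{size} and Markov's inequality, $w+|\nabla w|\le\frac12$ outside a set of density $2M^2/\Lambda$. This proves the first claim. The second is \eqref{eq:grad} with $K=n^3$.
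\end{proof}

The comb that stores the shear of step $n+2$ is also visible at this scale. It lies near the zeros of
\[
d(x)=\operatorname{dist}\big(x/\lambda,\ \pi+2\pi P_{n+1}\Z\big)\;.
\]

\begin{lemma}\label{lem:drift}
For $t\in[s,\lambda^{5/4}]$, we can write
\[
v=R\nabla^\perp\varphi+(0,V)+r\;,
\]
where $\|r\|\le M^C/\Lambda$, $|V|\le M$, and $|V|\le1/\lambda$ wherever $d(x)\ge1$.
\end{lemma}

\begin{proof}
We go through the summands $v_m$.

\emph{Steps $m<n$.} In the original units, $\tau_n\ge\lambda_{n-1}^{1/4}(\Lambda_mL_m)^2$. By \eqref{eq:gap} and \eqref{eq:vn}, these steps contribute at most $e^{Cn^7}\exp(-\lambda_{n-1}^{1/4})$ in supremum norm. We include them in $r$.

\emph{Step $n$.} Replacing $c_{n-1}$ by $1$ in \eqref{eq:psi} gives the field $R\nabla^\perp(q+w)$. For $n=N$ this changes nothing. For $n>N$ we have $\lambda_{n-1}^2t\ge\lambda_{n-1}^{5/4}$, so by \eqref{eq:gap} the error is at most $e^{Cn^6}\exp(-\lambda_{n-1})$.

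\emph{Step $n+1$.} This field equals $-R_{n+1}\nabla^\perp\big[\psi_{n+1}(t/\lambda^2,y/\lambda,x/\lambda)\big]$, where the sign comes from the exchange of the axes. The first term of \eqref{eq:psi} gives exactly $R\nabla^\perp\rho$. By Lemma~\ref{lem:phi}\ref{size} at index $n+1$, the second gives a field whose seminorm is at most
\[
\frac{R_{n+1}}{\lambda}\cdot\frac{M_{n+1}^2}{\Lambda_{n+1}}\le\frac{M^C}{\Lambda}\;.
\]

\emph{Step $n+2$.} With $\ell=\lambda\lambda_{n+1}$, this field equals $R_{n+2}\nabla^\perp\big[\psi_{n+2}(t/\ell^2,x/\ell,y/\ell)\big]$. Let $(0,V)$ be the term in which the derivative falls on the comb. Then
\[
|V|\le5R_{n+2}\lambda^{-1}\,|c_{n+1}'(t/\lambda^2,x/\lambda)|\;.
\]
Since $t/\lambda^2\le\lambda^{-3/4}$, both bounds on $V$ follow from \eqref{eq:sizes} and \eqref{eq:tail}. The other terms are at most $R_{n+2}M^C/\ell\le M^{C+1}/\lambda$.

\emph{Steps $m\ge n+3$.} Here $L_m/L_n\ge\lambda_{m-1}\lambda_{m-2}\lambda_{m-3}$. By \eqref{eq:vn} and \eqref{eq:sizes}, step $m$ contributes at most $M_m^3/\lambda_{m-3}\le\lambda_{m-3}^{-3/4}$. The sum over $m$ is at most $2\lambda^{-3/4}$.
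\end{proof}

\subsection{One step of the cascade}

\begin{proposition}\label{prop:step}
The function $\theta$ in Theorem~\ref{thm:scalar}\ref{c} satisfies, for all $n\ge N$,
\[
\|\theta(\tau_{n+1})-e^{ik_{n+1}\cdot z}\|\le\|\theta(\tau_n)-e^{ik_n\cdot z}\|+C\delta_n\;.
\]
\end{proposition}

\begin{proof}
Let $G_0=e^{i(\xi x+\zeta y)}$. By \eqref{eq:k}, we have to pass from $e^{iy}G_0$ at time $s$ to $G_0$ at time $\lambda^{5/4}$. We construct an approximate solution $\Theta$ which is smooth on each of five consecutive time intervals and satisfies
\begin{equation}\label{eq:goal}
\int_s^{\lambda^{5/4}}\|\CL\Theta\|\,dt\le C\delta\;.
\end{equation}
We also show that $\|\Theta(s)-e^{iy}G_0\|\le C\delta$, and that $\|\Theta-G_0\|\le C\delta$ at every other endpoint of these intervals. The proposition then follows from Lemma~\ref{lem:stability}, applied to $\theta-\Theta$ on each interval.

\medskip\noindent
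\textbf{The approximate solution.}
Choose smooth cutoffs $\omega,\chi,\eta\colon\R\to[0,1]$ as follows.
\begin{itemize}
\item The function $\omega(x)$ vanishes where $d(x)\le2$, equals $1$ where $d(x)\ge3$, and satisfies $|\omega^{(j)}|\le C_j\lambda^{-j}$.
\item The function $\chi$ is supported in $[\delta,\pi-3\delta]$, equals $1$ on $[2\delta,\pi-4\delta]$, and satisfies $|\chi^{(j)}|\le C_j\delta^{-j}$.
\item The function $\eta$ is independent of $n$, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$.
\end{itemize}
Let $G=\omega(x)G_0$, and let
\[
G^\flat(x,y)=G\big(2\pi\Lambda\lfloor x/(2\pi\Lambda)\rfloor,\,y\big)
\]
be the version of $G$ which is constant in $x$ between consecutive walls. Then
\begin{equation}\label{eq:G}
\|G-G_0\|+\lambda\|\omega'\|\le C/P\;,\qquad|G-G^\flat|\le C/\Lambda\;.
\end{equation}
Finally, let $Y=\operatorname{sgn}(\bar y)\sqrt{2\varphi}$. Near the walls this replaces $\bar y$ by a quantity that is constant along streamlines. Define
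\[
\Theta=\begin{cases}
\chi(|Y|)\,e^{i(1-t/T)Y}\,G&\text{on }I_1=[s,T_-]\;,\\
\eta(\varphi/10)\,G&\text{on }I_2=[T_-,T_+]\;,\\
\eta(\varphi/10)\,G^\flat&\text{on }I_3=[T_+,4T]\;,\\
\eta(\varphi/M^{1/3})\,G^\flat&\text{on }I_4=[4T,S]\;,\\
G_0&\text{on }I_5=[S,\lambda^{5/4}]\;.
\end{cases}
\]
On $I_1$, the factor $\chi(|Y|)$ vanishes near the lines $y\in\pi\Z$, across which $Y$ jumps, by Lemma~\ref{lem:phi}\ref{bulk}--\ref{open}. On $I_3$ and $I_4$, the factor $\eta$ vanishes near the lines across which $G^\flat$ jumps, by Lemma~\ref{lem:phi}\ref{closed}. Hence on each interval $\Theta$ is smooth with bounded derivatives.

On $I_1,\dots,I_4$, the function $\Theta$ is locally of the form $F(t,\varphi)H$ with $H\in\{G,G^\flat\}$. Writing primes for derivatives of $F$ in its second argument, we have $|F|\le1$ and $|F'|\le M$. Since $\varphi$ solves the heat equation and $\nabla^\perp\varphi\cdot\nabla\varphi=0$, Lemma~\ref{lem:drift} gives
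\begin{equation}\label{eq:residual}
\CL\Theta=\big(\partial_tF-F''|\nabla\varphi|^2\big)H+RF\,\partial_y\varphi\,\partial_xH+\mathcal E\;,
\end{equation}
where
\[
\mathcal E=-RF\,\partial_x\varphi\,\partial_yH-F\Delta H-2F'\nabla\varphi\cdot\nabla H+V\partial_y\Theta+r\cdot\nabla\Theta\;.
\]
We have $R|\partial_yH|\le2/(\lambda T)$, $|\nabla H|+|\Delta H|\le C/\lambda$, and $|\nabla\Theta|\le M^4$. Moreover $d\ge1$ on the support of $H$, so $|V|\le1/\lambda$ there. It follows that $\|\mathcal E\|\le M^C/\Lambda$. As $S\le M$, the term $\mathcal E$ contributes less than $\delta$ to \eqref{eq:goal}. We now estimate the other terms on each interval.

\medskip\noindent
\textbf{Interval 1: the gates are open.}
Here $\partial_tF=-iYF/T$ and $|F''|\le C\delta^{-4}$. Because $R\xi=1/T$, formula \eqref{eq:residual} gives
\begin{equation}\label{eq:I1}
|\CL\Theta-\mathcal E|\le\frac1T|F|\,|\partial_y\varphi-Y|+|F''|\,|\nabla\varphi|^2+R|F|\,|\partial_y\varphi|\,|\omega'|\;.
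\end{equation}
The right-hand side vanishes unless $\delta\le|Y|\le\pi-3\delta$. In that case Lemma~\ref{lem:phi}\ref{bulk} shows first that $|\bar y|\le\pi-2\delta$, and then that
\[
|Y^2-\bar y^2|\le3T+2w\;,\qquad|\nabla\varphi-(0,\bar y)|\le\lambda^{-1}+|\nabla w|\;.
\]
Since $Y$ and $\bar y$ have the same sign, $|Y-\bar y|\le(3T+2w)/\delta$. Every term containing $w$ or $\nabla w$ has seminorm at most $M^C/\Lambda$ by Lemma~\ref{lem:phi}\ref{size}. Using \eqref{eq:G} for the last term of \eqref{eq:I1}, we obtain
\[
\int_{I_1}\|\CL\Theta-\mathcal E\|\,dt\le CT\Big(\frac1\delta+\frac1{\delta^4}+\frac1{TP}\Big)\le C\delta\;.
\]

For the endpoints, consider the set where $3\delta\le|\bar y|\le\pi-5\delta$ and $w\le T$. Its complement has density at most $C\delta$. On this set $|Y^2-\bar y^2|\le5T$, so $|Y-\bar y|\le\delta$ and $\chi(|Y|)=1$. Therefore
\[
\|\Theta(t)-e^{i(1-t/T)\bar y}G_0\|\le C\delta\;,\qquad t\in I_1\;.
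\]
Since $s/T\le\delta$ and $1-T_-/T=\delta$, this gives the required bounds at $t=s$ and $t=T_-$.

\medskip\noindent
\textbf{Intervals 2 and 3: the gates close.}
Now $\partial_tF=0$. By Lemma~\ref{lem:phi}\ref{except},
\[
\|1-F\|\le C/P\;,\qquad\big\|F''|\nabla\varphi|^2\big\|\le Cn^{18}/P\;,\qquad\|F\,\partial_y\varphi\|\le C\;.
\]
On $I_2$ we have $R|\partial_xG|\le C/T$, so $\|\CL\Theta-\mathcal E\|\le C/T$. The length of $I_2$ is $7\delta T$, and hence its contribution is at most $C\delta$. On $I_3$ we have $\partial_xG^\flat=0$ on the support of $F$, so the contribution is at most $CTn^{18}/P\le\delta$. The endpoint bounds follow from the first estimate above and \eqref{eq:G}.

\medskip\noindent
\textbf{Interval 4: the shear dies and the comb spreads.}
Again only the term $F''|\nabla\varphi|^2$ remains. By Lemma~\ref{lem:phi}\ref{size}, the set $\{\varphi\ge M^{1/3}\}$ is contained in $\{w\ge1\}$ and so has density at most $M^2/\Lambda$. Therefore
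\[
\|1-F\|+\big\|F''|\nabla\varphi|^2\big\|\le M^C/\Lambda\;.
\]
As $S\le M$, this bounds both the contribution to \eqref{eq:goal} and, with \eqref{eq:G}, the endpoint errors.

\medskip\noindent
\textbf{Interval 5: the walls die.}
By Lemma~\ref{lem:drift},
\[
|\CL G_0|\le\xi R|\partial_y\varphi|+\zeta R|\partial_x\varphi|+\zeta|V|+(\xi+\zeta)|r|+\xi^2+\zeta^2\;.
\]
As a function of $y$, the derivative $\partial_y\varphi$ is $2\pi P$-periodic with mean zero. Applying \eqref{eq:gap} in this variable gives $|\partial_y\varphi|\le CM^2e^{-2^n}\le\lambda^{-2}$ for $t\ge S$. Lemma~\ref{lem:phi}\ref{size} gives $\|\partial_x\varphi\|\le2M^2/\Lambda$. Thus $\|\CL G_0\|\le M^C\lambda^{-3/2}$, and $I_5$ contributes at most $M^C\lambda^{-1/4}\le\delta$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
We return to the original units. All the numbers $\Lambda_nL_n$ are powers of $2$, so the partial sums of $v$ are periodic with frequencies in $\Gamma\setminus\{0\}$. For $0<\gamma<\frac12$, the bounds \eqref{eq:gap} and \eqref{eq:vn} give
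\[
t^\gamma|v(t)|_\infty\le C\sum_{n\ge N}|v_n(0)|_\infty(\Lambda_nL_n)^{2\gamma}\le\sum_{n\ge N}e^{Cn^6}L_n^{2\gamma-1}<\infty\;.
\]
This proves \ref{a}.

The binary expansion of each coordinate of $k_N$ contains infinitely many ones and arbitrarily long runs of zeros, so both coordinates are irrational. Moreover $1\le L_n|k_n|\le2$, and for $n>N$ we have $\tau_n=\lambda_{n-1}^{-3/4}L_n^2=L_n^{2+o(1)}$. This proves \ref{b}.

Property \ref{c} follows by summing Proposition~\ref{prop:step}, since $\sum_{n\ge N}\delta_n\le2/N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We insert the drift of Theorem~\ref{thm:scalar} into Proposition~\ref{prop:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:stronger}]
Let $v$ and $\theta$ be as in Theorem~\ref{thm:scalar} and write $k=k_N$.

We first locate the frequencies of $\theta$. Let $v^{(m)}\to v$ be the periodic drifts from \ref{a}, and let $\theta^{(m)}$ be the corresponding solutions with initial datum $e^{ik\cdot z}$. By uniqueness, $e^{-ik\cdot z}\theta^{(m)}$ has the same periods as $v^{(m)}$. By the maximum principle,
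\[
|\theta(t)-\theta^{(m)}(t)|_\infty\le|v-v^{(m)}|_\infty\int_0^t|\nabla\theta(t')|_\infty\,dt'\to0\;.
\]
Hence $\theta(t)$ is almost periodic with frequencies in $k+\Gamma$. Since $2k\notin\Gamma$, the sets $\Gamma$, $k+\Gamma$ and $-k+\Gamma$ are disjoint. In particular,
\begin{equation}\label{eq:means}
\mean\theta=0\;,\qquad\mean{(\operatorname{Re}\theta)^2}=\tfrac12\mean{|\theta|^2}\;.
\end{equation}

The quantity $\mean{|\theta|^2}$ starts at $1$ and has derivative $-2\mean{|\nabla\theta|^2}$. It therefore decreases to a limit $\mu\le1$. By \ref{c} and the Cauchy--Schwarz inequality,
\[
\mean{|\theta(\tau_n)|^2}\ge\|\theta(\tau_n)\|^2\ge(1-C/N)^2
\]
for all $n\ge N$. We fix $N$ so large that $\mu\ge1-\varepsilon$.

A rotation and a parabolic rescaling map caloric drifts to caloric drifts and preserve means. We apply them so that $k$ becomes $(1,0)$. Proposition~\ref{prop:reduction} now gives a bounded solution of \eqref{eq:MHD} with data \eqref{eq:data}, where $W$ does not depend on $\nu,\alpha,\beta$. This solution is admissible by \ref{a} and \eqref{eq:means}. By \ref{a} and \eqref{eq:Z}, we have $|u+b|_\infty=|Z^+|_\infty=O(t^{-\gamma})$ for all $\gamma<\frac12$. Consequently $\mean{|u|^2}$ and $\mean{|b|^2}$ have the same limit as
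\[
\tfrac14\mean{|Z^-|^2}=\tfrac18(\alpha-\beta)^2\mean{|\theta(\nu t)|^2}\;,
\]
which is \eqref{eq:limit}.

It remains to verify Remark~\ref{rem:stronger}. Before the change of variables, \ref{c} and $|\theta|\le1$ give $\mean{|\theta(\tau_n)-e^{ik_n\cdot z}|^2}\le2C/N$. Together with \ref{b}, this is the first assertion if $N$ is large enough. For the second, note that the horizontal and vertical components of $u$ and $b$ have disjoint sets of frequencies. At a frequency of the vertical component, the Fourier coefficient is parallel to $e_3$. At a frequency of the horizontal component, it is horizontal and orthogonal to that frequency. In both cases it is a multiple of a real vector.
\end{proof}

\appendix

\section{Decay at the critical exponent}\label{app:sharp}

We prove Proposition~\ref{prop:sharp} by Schonbek's Fourier splitting method \cite{Sch85}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
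By assumption $Z^+=u+b$ tends to zero uniformly, and there is $A>0$ such that $\int_0^t|Z^+|_\infty\le A\sqrt t$ for all $t\ge1$. It suffices to show that $E(t)=\mean{|Z^-(t)|^2}$ tends to zero.

The Fourier coefficient of $\nabla p$ at $k$ is parallel to $k$, and that of $Z^-$ is orthogonal to $k$. Hence \eqref{eq:Elsasser} gives $E'=-2\nu\mean{|\nabla Z^-|^2}$ and
\[
|\widehat{Z^-}(t,k)|\le|\widehat{Z^-}(0,k)|+|k|\int_0^t\big|\widehat{Z^+\otimes Z^-}(t',k)\big|\,dt'\;.
\]
Write $E_K(t)=\sum_{|k|\le K}|\widehat{Z^-}(t,k)|^2$. By the inequalities of Minkowski and Bessel, for $t\ge1$,
\[
E_K(t)^{1/2}\le E_K(0)^{1/2}+KA\sqrt t\,E(0)^{1/2}\;.
\]
Since $Z^-(0)$ has mean zero, $E_K(0)\to0$ as $K\to0$.

Suppose that $E$ decreases to a limit $E_\infty>0$. Take $K=\kappa/\sqrt t$, with $\kappa>0$ so small that $E_K(t)\le E_\infty/2$ for all large $t$. For such $t$,
\[
E'(t)\le-2\nu K^2\big(E(t)-E_K(t)\big)\le-\nu\kappa^2E_\infty/t\;.
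\]
Integrating in time contradicts $E\ge0$.
\end{proof}

\end{document}
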